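# The Barrett–Crane–Yetter vertex is the gluing pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yetter defined an $n$-valent vertex for balanced representations of $U_q(\mathfrak{sl}_2)\otimes U_{q^{-1}}(\mathfrak{sl}_2)$ as a weighted sum over the labellings of a trivalent tree. He showed that it is independent of the tree and absorbs braidings and dualities, and hence gives invariants of embedded graphs. We deduce all of this from one identity, proved by a short induction. The proof covers every valence, every labelling and every $q$, and uses no $6j$-symbols.

## 1. Introduction

The main result of Yetter's paper [Ye] consists of his Theorems 3.3 and 3.4 and the graph invariants they yield. It extends the four-valent vertex of Barrett and Crane [BC], and is restated as the Theorem in §2. Yokota [Yo] had constructed the invariant of closed graphs earlier.

### Previous proofs

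For general $q$, Yetter's argument has three steps.

1. For four legs, apply the recoupling theorem in both tensor factors. Then collapse the resulting sum using the symmetry and orthogonality of the quantum $6j$-symbols.
2. For $n$ legs, use the fact that any two trivalent trees are joined by a sequence of four-leg moves.
3. To absorb a crossing, change the tree so that the two crossing legs meet at a trivalent vertex. Then cancel the twist eigenvalues of that vertex in the two factors.

Later accounts also go through the four-leg move: see [Be, §2.2] and, for a variant of the invariant, [MM, Lemma 3.2]. I know [Yo] through these accounts.

Other arguments are known in special cases. In the undeformed case, where the braiding is trivial, Barrett [B1] wrote the vertex as a Haar integral over $SU(2)$. Equivalently, it is the projector onto invariant tensors (Reisenberger [R]). For general $q$, Barrett [B2] treated four legs, all labelled $1$, using a cubic skein relation.

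### What is new

The theorem is Yetter's, and the contribution here is its proof. The vertex accepts one invariant vector from each tensor factor, and we show that it just glues the two together:

$$v\circ(f\boxtimes g)=g^{\top}f. \tag{1}$$

The right side mentions no tree. It is unchanged by a braid, because the braid in one factor cancels its mirror image in the other.

This replaces all three steps above. We never pass from one tree to another, and we do not need to know that labelled trees form a basis. We use no recoupling theorem, twist eigenvalue, integration or unitarity. The inputs are Schur's lemma, complete reducibility and the decomposition of a product of *two* irreducibles. The appendix derives these from the Jones–Wenzl recursion, to show that no recoupling theory is hidden in them.

The ingredients have precedents. Reflecting the second factor appears in [B1, §3]. Iterated fusion is a standard skein technique [KL, MV], and Oeckl [O] uses the projector onto invariants as a categorical Haar integral. Related dual-basis arguments underlie the canonical algebra of a fusion category [LR, FFRS, KR], but none of that theory is needed here. I have not found Yetter's theorem proved by way of (1) in the literature.

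## 2. Setting and statement

### Diagrams

Like Yetter, we use the calculus of Kauffman and Lins [KL]. Let $A$ be a nonzero complex number or an indeterminate, and put $q=A^2$. A loop has value $d=-A^2-A^{-2}$. A crossing is $\sigma=A\cdot 1+A^{-1}e$, where $e$ is the cup–cap diagram.

Write $[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m}$. Let $r$ be the least positive integer with $[r]=0$, or $r=\infty$ if there is none. A *label* is an integer $a$ with $0\le a\le r-2$. An edge labelled $a$ stands for $a$ parallel strands carrying the Jones–Wenzl projector. A loop labelled $a$ has value $\Delta_a=(-1)^a[a+1]\neq0$.

Three labels with even sum that satisfy the triangle inequalities define a trivalent vertex. They are *admissible* if their theta graph has value $\theta(a,b,c)\ne0$, which happens exactly when $a+b+c\le 2r-4$. For an admissible triple, $Y_c:(a,b)\to c$ denotes the trivalent vertex.

For sequences of labels $x$ and $y$, let $\operatorname{Hom}(x,y)$ be the skein space of diagrams in a rectangle with source $x$ and target $y$. If $r<\infty$ then, as usual, we set to zero every element all of whose closures vanish. The value of a diagram is invariant under framed isotopy. The label $0$ is identified with the empty sequence $\varnothing$.

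Reflecting crossingless diagrams in a horizontal line defines a linear involution

$$\operatorname{Hom}(x,y)\to\operatorname{Hom}(y,x),\qquad f\mapsto f^\top.$$

It reverses composition, and it fixes scalars and projectors.

We use three standard facts, proved in the appendix.

- **(S) Schur's lemma.** For labels $a$ and $b$, the space $\operatorname{Hom}(a,b)$ is zero if $a\ne b$, and is spanned by the identity if $a=b$.
- **(F) Fusion.** Summing over admissible $c$,
$$1_{(a,b)}=\sum_c \frac{\Delta_c}{\theta(a,b,c)}\,Y_c^\top Y_c .$$
- **(N) Nondegeneracy.** If $h:x\to\varnothing$ satisfies $hf=0$ for all $f:\varnothing\to x$, then $h=0$.

### Balanced diagrams

The balanced theory evaluates a diagram $D:x\to y$ once at $A$ and once at $A^{-1}$. The loop value and the projectors are the same at both parameters. So the second evaluation equals the value at $A$ of $\overline D$, the diagram with all crossings switched. The balanced value of $D$ is therefore

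$$[\![D]\!]=D\boxtimes\overline D\ \in\ \operatorname{Hom}(x,y)\boxtimes\operatorname{Hom}(x,y).$$

Here $\boxtimes$ is the tensor product of vector spaces, and composition is factorwise. Yetter's intertwiners are the images of such elements, so it suffices to prove identities in these spaces.

### The vertex

A *plane tree* $T:x\to y$ is a tree drawn without crossings in the rectangle. Its $n$ leaves are the labelled boundary points, and its other vertices are trivalent. For $n\ge3$, Yetter's vertex is

$$v_T=\sum_{\ell}\ \frac{\prod_{\text{internal edges }\varepsilon}\Delta_{\ell(\varepsilon)}}{\prod_{\text{trivalent vertices }u}\theta(\ell(u))}\ \ T_\ell\boxtimes T_\ell . \tag{2}$$

The sum is over admissible labellings $\ell$ of the internal edges. Here $T_\ell$ is the labelled tree, and $\ell(u)$ is the triple of labels at $u$.

For $n=2$, with labels $a$ and $b$, the vertex is $\delta_{ab}\Delta_a^{-1}[\![\text{arc}]\!]$. For $n=1$, with label $a$, it is $\delta_{a0}$. For $n=0$ it is $1$. We write $v_T$ in these cases too.

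**Theorem.**

**(a)** *The vertex $v_T$ depends only on the source $x$ and target $y$ of $T$. Call it $v_{x,y}$.*

**(b)** *Bending a leg of a vertex from source to target, or back, with a cup or cap gives a vertex.*

**(c)** *For all labelled braids $\beta:x'\to x$ and $\gamma:y\to y'$,*
$$[\![\gamma]\!]\circ v_{x,y}\circ[\![\beta]\!]=v_{x',y'}.$$

**(d)** *Evaluate a diagram of an edge-labelled graph, possibly with free ends, by placing $v$ at each vertex and taking the balanced value. The result is unchanged by planar isotopy and by the following moves:*

- *the three Reidemeister moves;*
- *passing a strand over or under a vertex;*
- *twisting two adjacent edges at a vertex.*

*In particular, a composite of a vertex with braidings and dualities is again a vertex whenever these moves reduce it to a crossingless star. For closed graphs, the value is an invariant of ambient isotopy in $\mathbb R^3$.*

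Part (a) is Theorem 3.3 of [Ye], and its case $n=4$ is Proposition 3.2 there. Parts (b)–(d) give Theorem 3.4 and the invariants of §4 of [Ye].

## 3. Proof

**Gluing Lemma.** *For every plane tree $T:x\to\varnothing$ and all $f,g:\varnothing\to x$,*
$$v_T\circ(f\boxtimes g)=g^\top f .$$

*Proof.* We use induction on the number $n$ of leaves.

If $n\le1$, then by (S) the elements $f$ and $g$ are scalars or zero, and the claim is clear. If $n=2$, then (S), with one end bent, shows that $f=g=0$ unless $x=(a,a)$. In that case both are multiples of the cup. When both equal the cup, the two sides are $\Delta_a^{-1}\Delta_a^2$ and $\Delta_a$.

Let $n\ge3$. A trivalent vertex farthest from the last leaf is joined to two of the other leaves. These are consecutive because $T$ is plane. Call their labels $a$ and $b$. Cutting off this vertex leaves a plane tree with $n-1$ leaves, which we call $T_c$ when its new leaf is labelled $c$. Omitting identity strands, the definition of the vertex reads

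$$v_T=\sum_c\frac{\Delta_c}{\theta(a,b,c)}\;v_{T_c}\circ(Y_c\boxtimes Y_c).$$

(For $n=3$, the two-valent vertex $v_{T_c}$ selects one value of $c$ and cancels $\Delta_c$.) By the induction hypothesis and then (F),

$$v_T\circ(f\boxtimes g)=\sum_c\frac{\Delta_c}{\theta(a,b,c)}\;g^\top Y_c^\top Y_c\,f=g^\top f.\qquad\square$$

*Proof of the Theorem.* By (N), applied in each factor, an element of $\operatorname{Hom}(x,\varnothing)\boxtimes\operatorname{Hom}(x,\varnothing)$ is determined by its composites with the elements $f\boxtimes g$.

**(a) and (b).** Bending a leg is invertible, and it turns a plane tree into a plane tree with the same weights. So in (a) we may assume $y=\varnothing$. The Lemma then determines $v_T$ without reference to $T$. This proves (a), and (b) follows.

**(c).** Bend all legs to the source, sliding $\gamma$ around the bend. This reduces the claim to the case $y=\varnothing$.

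For a single crossing, $\overline\sigma^{\top}=A^{-1}\cdot1+Ae=\sigma^{-1}$. Since $\top$ reverses products and fixes projectors, $\overline\beta^{\top}\beta=1_{x'}$ for every labelled braid $\beta$. Applying the Lemma twice,

$$v_{x,\varnothing}\circ[\![\beta]\!]\circ(f\boxtimes g)
=g^\top\,\overline\beta^{\top}\beta\, f
=g^\top f
=v_{x',\varnothing}\circ(f\boxtimes g). \tag{3}$$

**(d).** Expand each vertex as a sum over a plane tree. By (a), the choice of trees does not matter.

Planar isotopy, the second and third Reidemeister moves, and passing a strand over or under a vertex are framed isotopies of each term. A curl is a scalar $\mu$ by (S). Its mirror image is the opposite curl, which is $\mu^{-1}$, so its balanced value is $1$. Twisting two edges at a vertex is a case of (c).

Finally, two diagrams of ambient isotopic PL graphs are related by planar isotopy and the listed moves. This is the Reidemeister theorem for graphs [K]. $\square$

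## 4. Two by-products

**Exactly which tangles are absorbed.** The first equality in (3) holds for any tangle $D:x'\to x$ in place of $\beta$. Together with (N), it gives

$$v_{x,\varnothing}\circ[\![D]\!]=v_{x',\varnothing}
\quad\Longleftrightarrow\quad
\overline D^{\top}Df=f\ \text{ for all } f:\varnothing\to x'.$$

This clarifies the hypothesis "connected and simply-connected" in Theorem 3.4 of [Ye]. Yetter's proof removes crossings and bends at the vertex one at a time, so it concerns unknotted stars, as in (d). It is not enough for the underlying abstract graph to be a star. For example, tying a trefoil in a leg labelled $1$ multiplies the vertex by $J(A^4)J(A^{-4})$, where $J(t)=t+t^3-t^4$. This factor is not $1$ in general.

**A formula without trees.** Let $b_1,\dots,b_m$ be any basis of $\operatorname{Hom}(\varnothing,x)$. The Gram matrix $G_{ij}=b_i^\top b_j$ is symmetric, and it is invertible by (N). Then

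$$v_{x,\varnothing}=\sum_{i,j}(G^{-1})_{ij}\;b_i^\top\boxtimes b_j^\top,$$

because both sides send $b_k\boxtimes b_l$ to $G_{kl}$.

For four legs labelled $1$, with $r\ge4$, the two crossingless matchings give $G=\begin{pmatrix}d^2&d\\ d&d^2\end{pmatrix}$. After bending two legs to the target, we get

$$v=\frac{d\,(1\boxtimes1+e\boxtimes e)-(1\boxtimes e+e\boxtimes1)}{d\,(d^2-1)}.$$

This agrees with formula (1) of [B2] once the crossings there are expanded.

## Appendix. Proofs of (S), (F) and (N)

We use the basic properties of the Jones–Wenzl projectors $p_a$, for $0\le a\le r-1$ [W, KL]. The idempotent $p_a$ is the identity plus a combination of diagrams with turnbacks. It is killed by every turnback, and its closure is $(-1)^a[a+1]$. For $1\le a\le r-2$,

$$p_a\otimes1=p_{a+1}+\frac{\Delta_{a-1}}{\Delta_a}(p_a\otimes1)\,e_a\,(p_a\otimes1), \tag{4}$$

where $e_a$ is the cup–cap on the last two strands. Also $p_0\otimes 1=p_1$.

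**Proof of (S).** A crossingless matching between $p_a$ and $p_b$ has a turnback on one of them, unless $a=b$ and it is the identity. $\square$

In the same way, the only matching among three projectors that has no turnback is the trivalent vertex. Every closure of that vertex is therefore a multiple of $\theta(a,b,c)$. So $\operatorname{Hom}((a,b),c)$ is spanned by $Y_c$ if the triple is admissible, and is zero otherwise. Likewise, if $r<\infty$, every closure of $p_{r-1}$ is a multiple of $[r]=0$, so $p_{r-1}$ is set to zero.

The last term of (4) factors through $p_{a-1}$, since $p_a=p_a(p_{a-1}\otimes1)$. Thus $p_a\otimes1$ is a sum of maps that factor through single labels. Adding one strand at a time, the same is true of the identity on any number of strands. Composing with the projectors of $x$ gives

$$1_x=\sum_i s_it_i,\qquad t_i:x\to c_i,\quad s_i:c_i\to x, \tag{5}$$

where each $c_i$ is a single label.

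**Proof of (N).** By (5), $h=\sum_i(hs_i)t_i$. If $c_i\neq0$, then $hs_i=0$ by (S). If $c_i=0$, then $hs_i=0$ by hypothesis. $\square$

**Proof of (F).** For $x=(a,b)$, equation (5) takes the form $1_{(a,b)}=\sum_c\lambda_cY_c^\top Y_c$. Using (S), and closing up to find the scalar, we have

$$Y_cY_{c'}^\top=\delta_{cc'}\,\frac{\theta(a,b,c)}{\Delta_c}\,1_c.$$

Multiplying the expression for $1_{(a,b)}$ on the left by $Y_c$ now gives $\lambda_c=\Delta_c/\theta(a,b,c)$. $\square$
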